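# Self-Fulfilling Prophecies, Pareto Tails & a Phase Transition in Wealth Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the upper tail of equilibrium wealth in the economy of Bouchaud and Farmer. For every death probability $\delta$ and learning gain $\lambda$, wealth pooled over dates has a Pareto tail. The cross section at a given date need not have one. In the continuous time limit $\delta=\alpha\lambda^2$, $\lambda\to0$, the cross section has a Pareto tail if $\alpha>1/2$ and bounded support if $\alpha\le1/2$. Its exponent tends to one, at a rate that I identify. The pooled exponent tends to $1/\alpha$ below the threshold and to one above it.

> Thus, Appendix F establishes neither the claimed Pareto tail nor its exponent for the BF economy. [Toda (2026)]

## 1. Introduction

This verdict concerns a central claim of Bouchaud and Farmer (2023), hereafter BF. Their agents bet on a binary signal whose probability is the average belief. They learn with constant gain $\lambda$ and die with probability $\delta$. BF argue that these bets give wealth a Pareto tail. They report an exponent of 1.4 when $\alpha=\delta/\lambda^2$ equals $0.5$, $1$ or $2$, and they assert that the tail survives as $\delta\to0$ with $\lambda$ fixed. The evidence consists of simulations and a calculation for a substitute process with independent returns.

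This paper analyzes the large-population equilibrium itself. Everyone sees the same signal, so the distribution at one date differs from the distribution pooled over dates.

For the pooled distribution, I prove that a Pareto tail exists for all parameters. For the cross section, the claim can fail. Wealth is bounded when $\lambda$ is fixed and $\delta$ is small. In the continuous time limit there is a sharp threshold at $\alpha=1/2$. At BF's baseline $\alpha=1$, the tail exists and its exponent satisfies
$$\mu-1\sim\frac{\pi}{4}\sqrt{6\lambda\log(1/\lambda)}.$$

## 2. Literature Review

The closest work is Toda (2026). He shows that BF's statistics were computed from time averages of dynastic wealth, and that their substitute process does not describe the equilibrium. He stresses the distinction between cross-sectional and pooled distributions. He also observes that return differences fade soon after birth and that market clearing constrains the exponent. To my knowledge, the existence of either tail has remained open.

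The theory of multiplicative growth (Kesten 1973; Manrubia and Zanette 1999; Beare and Toda 2022) treats independent or finite-state returns. Here returns depend on the entire joint distribution of wealth and beliefs. Gomez (2025) shows, in a different economy with aggregate shocks, that the cross-sectional exponent depends on the average logarithmic return of the rich. The formula $\mu=d/g$ below is an instance of his principle. The main task here is to find the sign and size of the endogenous return $g$.

Markets of logarithmic investors update like Bayesians (Blume and Easley 2006; Beygelzimer, Langford and Pennock 2012). With births, the update resembles the fixed-share rule of Herbster and Warmuth (1998). I bound the resulting sum by fractional moments, a method used for pinning models by Derrida et al. (2009). The appearance of a parameter-dependent power through rare events recalls Derrida and Hilhorst (1983). The Beta limit for beliefs is due to BF, following Kirman (1993).

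## 3. A Self-Referential Economy with a Continuum of Agents

### 3.1 Beliefs

Fix $\delta,\lambda\in(0,1)$ and put $\rho=1-\delta$, $\theta=1-\lambda$ and $d=-\log\rho$. For a probability $p$, write $p[1]=p$ and $p[0]=1-p$. Given the earlier signals, $s_t\in\{0,1\}$ equals one with probability $P_t$, where
$$P_{t+1}=\rho(\theta P_t+\lambda s_t)+\delta/2. \tag{1}$$
This process has a unique stationary law $\mathbf P$, which is ergodic (Appendix A). I write $E$ for its expectation. A subscript, as in $E_t$, denotes conditioning on the signals before $t$.

Each date brings a mass $\delta$ of newborns with priors $z$ uniform on $[0,1]$. An agent born at $b$ holds, at $t\ge b$, the belief
$$p_{b,t}(z)=R_t+\theta^{t-b}(z-R_b),\qquad R_t=\lambda\sum_{k\ge1}\theta^{k-1}s_{t-k}. \tag{2}$$
Thus $R_t$ is the belief of the very old.

### 3.2 Prices and Wealth

Normalize wealth at birth to one, and let $q_t$ be the probability implied by prices. BF's portfolio rule multiplies a survivor's wealth by $p[s_t]/q_t[s_t]$. Her wealth is therefore
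$$W_{b,t}(z)=\frac{L_{b,t}(z)}{Q_{b,t}},\qquad L_{b,t}(z)=\prod_{k=b}^{t-1}p_{b,k}(z)[s_k],\qquad Q_{b,t}=\prod_{k=b}^{t-1}q_k[s_k]. \tag{3}$$

**Definition 1 (Equilibrium).** Given the signals, an equilibrium is a sequence $(q_t)_{t\in\mathbb Z}$ in $(0,1)$ such that each wealth-weighted distribution of beliefs,
$$\nu_t(\cdot)=\sum_{n\ge0}\delta\rho^n\int_0^1W_{t-n,t}(z)\,\mathbf 1\{p_{t-n,t}(z)\in\cdot\}\,dz,$$
has mass one and mean $q_t$.

**Proposition 1.** *Every signal sequence has exactly one equilibrium. It is the limit of economies started in the remote past, and $q_t\in[\delta/2,1-\delta/2]$ is a time-invariant measurable function of past signals.*

The proof is in Appendix A.

### 3.3 Two Wealth Distributions

The *cross-sectional* and *pooled* tails are
$$G_t(w)=\sum_{n\ge0}\delta\rho^n\int_0^1\mathbf 1\{W_{t-n,t}(z)>w\}\,dz,\qquad \bar G(w)=E\,G_0(w).$$
By ergodicity, $\bar G(w)$ is also the long-run average of $G_t(w)$.

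**Definition 2 (Pareto Tail).** A tail $G$ is Pareto with exponent $\mu\in(0,\infty)$ if $\log G(w)/\log w\to-\mu$ as $w\to\infty$.

## 4. Characterizing the Tail

The wealth of the very old grows at the average logarithmic rate
$$g=E\log\big(R_0[s_0]/q_0[s_0]\big).$$

**Theorem 1.** *For all $\delta,\lambda\in(0,1)$, we have $-\infty<g<d$.*

1. *Almost surely, at every date, $G_t$ is Pareto with exponent $\mu=d/g>1$ if $g>0$. It decays faster than every power if $g=0$. The cross section has bounded support if $g<0$.*
2. *The pooled tail is Pareto with an exponent $\bar\mu\in(1,\infty)$. If $g>0$, then $\bar\mu\le\mu$.*
3. *For each fixed $\lambda$, we have $g<0$ for all sufficiently small $\delta$.*

The proof is in Appendix A. When $g<0$, the largest fortune is finite but varies with history, which is how pooling can restore a Pareto tail. Part 3 disproves BF's small-mortality claim when that claim is read as a statement about the cross section.

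## 5. The Continuous Time Limit

In Theorems 2 and 3, $\delta=\alpha\lambda^2$ with $\alpha>0$ fixed, and $\lambda\to0$.

**Theorem 2 (The Cross Section).** *For all sufficiently small $\lambda$, the cross section almost surely has bounded support if $\alpha\le1/2$ and a Pareto tail if $\alpha>1/2$. If $1/2<\alpha\le3/4$, then*
$$\mu=1+\lambda^{2\alpha-1+o(1)}.$$
*If $\alpha>3/4$, then*
$$\mu=1+(1+o(1))\,\frac{\Gamma(\alpha+\frac12)^2}{\alpha\,\Gamma(\alpha)^2}\sqrt{6\lambda\log(1/\lambda)}. \tag{4}$$

**Theorem 3 (The Pooled Distribution).** *We have $\bar\mu\to1/\alpha$ if $\alpha<1/2$, and $\bar\mu\to1$ if $\alpha>1/2$.*

Inequality becomes extreme on both sides of the threshold.

**Proposition 2.** *There is an absolute constant $C$ such that, for all parameters, histories and dates, the cross-sectional Gini coefficient is at least $1-C(\sqrt\delta+\sqrt\lambda)$.*

Theorem 2 is proved in Appendices B–E, Theorem 3 in Appendix F, and Proposition 2 in Appendix A.

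### 5.1 Why One Half?

Here is an informal account. Most newborns have poor priors and soon lose nearly everything. Their losses make old fortunes grow at a rate close to the death rate, which pushes $\mu$ toward one.

The old are vulnerable when a long run of zeros ends. Those born during the last $1/\lambda$ periods have mass of order $\lambda$. A fraction of order $\lambda$ of them have priors low enough to keep their wealth through the run. These agents stake a fraction of order $\lambda$ on a one. If $R_t$ has fallen to order $\lambda^3$, they hold a substantial part of the winning claims.

Such surprises occur at a rate of order $\lambda^{1+2\alpha}$. The old gain at a rate of order $\lambda^2$, so the two effects are comparable at $\alpha=1/2$.

## 6. Conclusion

BF's mechanism always produces a Pareto tail in pooled wealth. Whether it does so in the cross section depends on how often confident old agents are surprised.

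Theorems 2 and 3 are asymptotic, and they do not certify numerical exponents at a particular calibration. I have not determined the factor $\lambda^{o(1)}$ for $1/2<\alpha\le3/4$, or the limit of $\bar\mu$ at $\alpha=1/2$.

## Appendix A: Arbitrary Parameters

In A.1–A.3, constants may depend on $\delta$ and $\lambda$. The symbol $\asymp$ means equality up to such constants.

### A.1 Preliminaries

Generate $s_t$ by comparing $P_t$ with independent uniform variables. This preserves the order of solutions of (1). Solutions started from 0 and 1 at date $-n$ differ in mean by $\rho^n$ at date 0. Hence there is a unique stationary solution, and it is a function of the past uniform variables. It is therefore ergodic and symmetric under exchange of the two signals.

Put $L^*=\max_zL$, $\bar L=\int_0^1L\,dz$ and $W^*=L^*/Q$. Let
$$\Pi(z)=\prod_{j\ge0}(1-\theta^jz),\qquad c_0=\int_0^1\Pi(z)\Pi(1-z)\,dz,\qquad v_t=R_t(1-R_t).$$

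**Lemma 1.** *The function $L=L_{b,t}$ is log-concave, $L(z)/\Pi(z)$ is nondecreasing, and $L(z)/\Pi(1-z)$ is nonincreasing. If a one occurs in $[b,t)$, then $L(z)/(z\Pi(z))$ is nondecreasing. Consequently*
$$L(z)\ge\Pi(z)\Pi(1-z)L^*,\qquad \bar L\ge c_0L^*,\qquad |(\log L)'(z)|\le\frac1{\lambda z(1-z)}.$$

*Proof.* Take $b=0$. All factors of $L$ are affine. Those belonging to ones are increasing, and the first of them is proportional to $z$. A zero at date $k$, preceded by $j$ zeros, contributes a multiple of $1-z+x$, where
$$x=\lambda\sum_{i<k}\theta^{-i-1}(1-s_i)\ge\theta^{-j}-1.$$
Dividing this factor by $1-\theta^jz$ leaves a nondecreasing function. Symmetry gives the remaining monotonicity. The bounds follow by comparison with a maximizer and by logarithmic differentiation. ∎

### A.2 Proof of Proposition 1

In equilibrium, the date-$t$ wealth shares of cohort $b$, and of all cohorts born up to $b$, are
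$$\omega_{b,t}=\frac{\delta\rho^{t-b}\bar L_{b,t}}{Q_{b,t}},\qquad O_{b,t}=\frac{\rho^{t-b}\int L_{b,t}\,d\nu_b}{Q_{b,t}}.$$
Lemma 1 and the identity $O_{b-1,t}=O_{b,t}-\omega_{b,t}$ give
$$\omega_{b,t}\ge\delta c_0O_{b,t},\qquad O_{t-n,t}\le(1-\delta c_0)^n. \tag{5}$$

Start economies with mean wealth one at dates tending to $-\infty$. After the initial date they satisfy (5), and newborns keep prices in $[\delta/2,1-\delta/2]$. Prices converge along a diagonal subsequence. By (5), the sums in Definition 1 pass to the limit, which proves existence.

Given a second equilibrium $q'$, define $\chi_0=1$ and $\chi_{t+1}/\chi_t=q'_t[s_t]/q_t[s_t]$. Its cohort shares are $\omega_{b,t}\chi_b/\chi_t$, so
$$\chi_t=\sum_{b<t}(\omega_{b,t}/\rho)\chi_b.$$
Thus $\chi$ is harmonic for a decreasing Markov chain on $\mathbb Z$. By (5), when this chain first enters $(-\infty,b]$ it lands on $b$ with probability at least $\delta c_0$. Hence $\chi_b\le\chi_t/(\delta c_0)$ for $b<t$. For the same reason, two copies meet almost surely if we always move the higher one. Optional stopping shows that $\chi$ is constant, so $q'=q$.

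Uniqueness gives convergence of the whole approximating sequence, and with it the remaining assertions. ∎

### A.3 Proof of Theorem 1

Write $\mathbf d_x$ for a point mass. Then
$$q_t[s_t]\,\nu_{t+1}=\int x[s_t]\,\big(\rho\,\mathbf d_{\theta x+\lambda s_t}+\delta\,\mathrm{Leb}\big)\,\nu_t(dx).$$
Iterate, take total masses, and use $\delta\bar L\le\int L\,d\nu_0\le\bar L/c_0$. This gives
$$\delta Z_n\le Q_{0,n}\le Z_n/c_0,\qquad Z_n=\sum_{0=b_0<\dots<b_{j+1}=n}\delta^j\rho^{n-1-j}\prod_{i=0}^j\bar L_{b_i,b_{i+1}}, \tag{6}$$
where the sum includes every $j\ge0$.

*Part 1.* Run lengths have geometric tails, so $E|\log v_0|<\infty$ and $g$ is finite. Lemma 1 gives
$$1\le L^*_{-n,0}/L_{-n,0}(R_{-n})\le C/v_{-n}.$$
Since $L_{-n,0}(R_{-n})=\prod_{-n\le k<0} R_k[s_k]$, the ergodic theorem yields $n^{-1}\log W^*_{-n,0}\to g$ almost surely.

Cohort $-n$ has mass $\delta\rho^n$, and its members with $z\in[1/4,3/4]$ own at least $\Pi(3/4)^2W^*_{-n,0}$. If $g>0$, it follows that $G_0(w)=\rho^{(1+o(1))\log w/g}$. If $g=0$, the least age needed to exceed $w$ grows faster than $\log w$. If $g<0$, then $\sup_nW^*_{-n,0}<\infty$. Finally, (5) implies
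$$W^*_{-n,0}\le C\big((1-\delta c_0)/\rho\big)^n, \tag{7}$$
so $g<d$.

*Part 2.* For a word $u$ of $n$ signals, put $V(u)=L^*_{0,n}/Z_n$, with $V=1$ for the empty word. By (6), $W^*_{0,n}\asymp V(u)$ whatever the past. Since $W^*$ is submultiplicative, $V(uu')\le CV(u)V(u')$.

Along a given word, changing the past changes $P_k$ by at most $(\rho\theta)^k$. Also $P_k\in[\delta/2,1-\delta/2]$. Therefore
$$\mathbf P(u\mid\text{past})\asymp\mathbf P(u). \tag{8}$$

Let $U(y)=\sum_u\rho^{|u|}\mathbf P(u)\mathbf 1\{V(u)>e^y\}$. The first prefix of a word with $V>e^y$ has $V\le Ce^y$. Splitting there gives
$$U(y+y'+C)\le C\,U(y)U(y')\qquad(y,y'\ge0).$$
Thus $\log(CU(y-C))$ is subadditive and bounded above, and $-\bar\mu=\lim y^{-1}\log U(y)$ exists. The within-cohort comparison in Part 1 shows that $\log\bar G(w)/\log w$ has the same limit.

A word of $n$ zeros has probability at least $(\delta/2)^n$ and gives $W^*\ge(1-\delta/2)^{-n}$. Hence $\bar\mu<\infty$. By (7), $\bar\mu\ge d/(d+\log(1-\delta c_0))>1$. If $g>0$, convergence in probability of $n^{-1}\log W^*_{-n,0}$ gives $\bar\mu\le d/g$.

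*Part 3.* A signal that ends a run of length $n$ has $R_k[s_k]\le\theta^n$. By the ergodic theorem, $E\log R_0[s_0]\le\log\theta$.

Keeping in (6) only the term that restarts with every run gives $Z_n\ge\rho^n(\delta c_0)^{\#\text{runs}}$. Taking variances in (1) gives $\rho^2\lambda^2E[P_0(1-P_0)]\le\delta/2$. A zero lowers $P$ and a one raises it, so $\mathbf P(s_0\ne s_1)\le2E[P_0(1-P_0)]$. Hence
$$g\le\log\theta+d+\frac{\delta}{\rho^2\lambda^2}\log\frac1{\delta c_0}.$$
The right side tends to $\log\theta<0$ as $\delta\to0$. ∎

### A.4 Proof of Proposition 2

For a cohort of age $n\ge1$, the density $f=L/\bar L$ satisfies
$$-(\log f)''\ge\sum_{k<n}\theta^{2k}\ge h^{-2},\qquad h^2=1/n+2\lambda.$$
A density with this curvature has variance at most $h^2$ (Brascamp and Lieb 1976). Let $\bar z$ be its mean. Cauchy–Schwarz with weight $1+(z-\bar z)^2/h^2$ gives $(\int\sqrt f)^2\le2\pi h$.

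Let $W,W'$ be independent draws from the cross section. Their mean is one, so Cauchy–Schwarz across cohorts gives
$$1-\mathrm{Gini}=E\min(W,W')\le(E\sqrt W)^2\le\delta+2\pi\sum_{n\ge1}\delta\rho^n\sqrt{1/n+2\lambda}\le C(\sqrt\delta+\sqrt\lambda).\qquad∎$$

### A.5 The Quantity to Be Estimated

Define $\hat\delta=\delta/\rho$, $\Phi_{b,t}(z)=L_{b,t}(z)/L_{b,t}(R_b)$ and $K_{b,t}=\int_0^1\Phi_{b,t}\,dz\ge c_0$. Put
$$X_n=\sum_{0=b_0<\dots<b_{j+1}=n}\hat\delta^{\,j}\prod_{i=0}^jK_{b_i,b_{i+1}}. \tag{9}$$
Then $Z_n=\rho^{n-1}L_{0,n}(R_0)X_n$. By (6), almost surely,
$$\gamma:=d-g=\lim n^{-1}\log X_n.$$
Theorem 2 requires comparing $\gamma$ with $d$. When $\gamma<d$, we have $\mu-1=\gamma/(d-\gamma)$.

## Appendix B: Beliefs Near the Boundary

From now on $\delta=\alpha\lambda^2$ and $\lambda$ is small. Constants may depend on $\alpha$ and on fixed auxiliary parameters, but not on $\lambda$. Write
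$$a=\alpha/2,\qquad \ell=\log(1/\lambda),\qquad N=\lfloor1/\lambda\rfloor,\qquad A=\lceil\ell^2/\lambda\rceil.$$

Put $\hat\theta=\rho\theta$, $\hat\lambda=1-\hat\theta$ and $P_-=\delta/(2\hat\lambda)\sim a\lambda$. Then
$$P_t=P_-+(1-2P_-)Y_t,\qquad Y_{t+1}=\hat\theta Y_t+\hat\lambda s_t.$$
Let $k=\log\hat\theta/\log\theta=1+O(\lambda)$. The set $\bigcup_{j:s_{t-j}=1}(\theta^j,\theta^{j-1}]$ has length $R_t$, and the integral of $kx^{k-1}$ over it is $Y_t$. Hence
$$R_t^k\le Y_t\le kR_t. \tag{10}$$

We also have
$$P_{t+1}-R_{t+1}=\hat\theta(P_t-R_t)+\delta(\tfrac12-R_{t+1}), \tag{11}$$
and therefore
$$|P_t-R_t|\le a\lambda,\qquad -\alpha\lambda R_t\le P_t-R_t\le\alpha\lambda(1-R_t). \tag{12}$$
The first bound follows by summing (11). For the lower bound, start from $P=R=1/2$ in the remote past and use induction. Apply (11) when $R_{t+1}\le1/2$, and the first bound otherwise. The upper bound is symmetric.

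**Lemma 2.**

1. *$R_0$ converges in law to $\mathsf B\sim\mathrm{Beta}(\alpha,\alpha)$.*
2. *For $x\ge\lambda$, $\mathbf P(R_0\le x)\le Cx^\alpha$. For $x\le\lambda$ and fixed $a'\in(0,a)$, $\mathbf P(R_0\le x)\le C(\lambda x)^{a'}$.*
3. *For $x>0$, $\lambda^{-2\alpha}\mathbf P(R_0\le\lambda^3x)\to c_\alpha x^a/\Gamma(1+a)$, where $c_\alpha=2^{-a}\Gamma(2\alpha)/\Gamma(\alpha)$.*

*Proof.* By (10) it suffices to treat $Y=Y_0$. Its increment $\Delta Y$ satisfies
$$E_0\Delta Y=\delta(\tfrac12-Y),\qquad E_0(\Delta Y)^2=\lambda^2Y(1-Y)+O(\lambda^3),\qquad|\Delta Y|\le2\lambda. \tag{13}$$
Stationarity of $Y^m$ gives $(2\alpha+m-1)EY^m=(\alpha+m-1)EY^{m-1}+O(\lambda)$. The limiting moments are those of $\mathsf B$, which proves Part 1.

Let $y=\hat\theta Y/\hat\lambda$, $\phi(u)=Ee^{-uy}$ and $\psi(u)=e^{-u}-1+u\asymp\min(u,u^2)$. By stationarity, $y+s_0$ and $y+Y$ have the same law. Equating their Laplace transforms gives
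$$(\psi+2P_-\psi')\phi'+\hat a\psi'\phi=-\frac{\hat\theta}{\hat\lambda}E[e^{-uy}\psi(uY)],\qquad \hat a=\frac{P_-\hat\theta}{\hat\lambda}=a+O(\lambda).$$
The right side lies in $[-C\lambda\phi(u/2),0]$, because $\psi(uY)\le C\lambda^2(uy)^2$.

Set $f=\phi\psi^{\hat a}$. The upper bound on the right side gives
$$(\log f)'\le2\hat aP_-(\psi'/\psi)^2\le C\lambda/u^2.$$
Since $f\le C\lambda^\alpha$ on $(0,\lambda]$, such a bound holds everywhere. Part 2 follows from $\mathbf P(y\le x)\le e\,\phi(1/x)$.

The lower bound on the right side, together with $\phi'\le0$, now gives $|f'|\le C\lambda^{1+\alpha}/\psi$. Integrating, for fixed $M\ge1$ and $x>0$,
$$\lambda^{-\alpha}f(x\lambda^{-2})=\lambda^{-\alpha}f(M\lambda)+O(1/M)+o(1).$$
By Part 1, $\lambda^{-\alpha}f(M\lambda)\to2^{-a}M^\alpha Ee^{-M\mathsf B}$. This tends to $c_\alpha$ as $M\to\infty$. Thus $\lambda^{-2\alpha}\phi(x\lambda^{-2})\to c_\alpha x^{-a}$.

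Pointwise convergence of Laplace transforms of measures on $[0,\infty)$ implies convergence of their distribution functions at continuity points (Feller 1971, XIII.1, Theorem 2a). This proves Part 3. ∎

## Appendix C: An Upper Bound on $\gamma$

### C.1 One Cohort

**Lemma 3.** *Let $\kappa=2\max(\alpha,1)$. For $z>R_b$, the process $\Phi_{b,t}(z)(p_{b,t}(z)/R_t)^\kappa$ is a supermartingale in $t$. For $z<R_b$, the same holds with $(1-p)/(1-R)$ in place of $p/R$.*

*Proof.* By symmetry take $p>R$, and put $y=p/R-1$. A zero leaves $p/R$ unchanged. A one multiplies it by $1-x$, where $x=\lambda y/((1+y)(\theta R+\lambda))$. The expected growth factor is
$$(1-P)\frac{1-p}{1-R}+P(1+y)(1-x)^\kappa.$$
This is affine in $P$ and at most one at $P=0$. By (12), it suffices to check $P=R+\kappa\lambda(1-R)/2$. There it equals
$$1+\kappa\lambda y/2-P(1+y)\big(1-(1-x)^\kappa\big).$$
Bernoulli's inequality gives $1-(1-x)^\kappa\ge\kappa x/(1+(\kappa-1)x)$. The subtracted term is therefore at least $P\kappa\lambda y/(\theta R+\kappa\lambda)$. This is at least $\kappa\lambda y/2$ when $\kappa\lambda\le1$. ∎

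Fix $\zeta,\beta\in(0,1)$, and put $\eta=\lambda^{3-\zeta}$ and $\iota=4(1-\beta)$. To separate the largest surprises, define
$$F_k=\max\Big(1,\frac{\eta}{R_k[s_k]}\Big),\qquad \tilde K_{b,t}=\frac{K_{b,t}}{\prod_{b\le k<t}F_k},\qquad K_b^*=\sup_{t\ge b+A}\tilde K_{b,t}.$$

**Lemma 4.** *With $\Xi_b=\lambda^{3/2}\sqrt{v_b}+\lambda^2+\lambda^3/\max(v_b,\eta)$,*
$$\sum_{n=1}^AE_b(\hat\delta\tilde K_{b,b+n})^\beta\le\lambda^{-\iota}\Xi_b,\qquad E_b(\hat\delta K_b^*)^\beta\le\lambda^{1-\iota}\Xi_b.$$

*Proof.* Take $b=0$, condition on the past, and assume by symmetry that $R=R_0\le1/2$. Put $r=R/\lambda$ and $h_n=\sqrt{R/n}+1/n$. Let $\sigma\ge0$ be the date of the first one. Note that $\theta^N\ge1/4$.

*Step 1: Comparing $P$ with $R$.* Let $H_k=1+(1+r)^{-1}\sum_{0\le i<k}s_i$. By (12), $P_k\le C(R+\lambda)H_k$. Hence $E_kH_{k+1}^m\le(1+C_m\lambda)H_k^m$, and $H=H_N$ has bounded moments of every order.

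Before date $N$, each zero has $P_k[0]/R_k[0]\le1+C\lambda$. A one preceded by $j$ ones has $R_k\ge(R+j\lambda)/4$, so $P_k/R_k\le1+4a/(r+j)$. For $n\le N$, it follows that
$$(1+1/r)^{\mathbf 1\{\sigma\ge n\}}\prod_{k<n}\frac{P_k[s_k]}{R_k[s_k]}\le C(1+1/r)H^{4a}. \tag{14}$$

*Step 2: Distant priors.* Partition $[0,1]$ into $I_0=\{|z-R|\le h_n\}$ and
$$I_j=\{2^{j-1}h_n<|z-R|\le2^jh_n\},\qquad j\ge1.$$
Let $\mathbf P^z$ be the law under which $s_k$ has conditional mean $p_{0,k}(z)$. Put $T=\sum_{k<n}(s_k-R_k)$. Under $\mathbf P$, this is a martingale plus $O(1)$. Under $\mathbf P^z$, it is a martingale plus $(z-R)\sum_{k<n}\theta^k$.

A martingale $M$ started at zero, with increments bounded by one, satisfies $\|M\|_m\le C_m(1+\|\langle M\rangle^{1/2}\|_m)$ (Burkholder 1973, Theorem 21.1). The moment bound in Step 1 also applies under $\mathbf P^z$, with $z$ in place of $R$. For $z\in I_j$, the two martingales thus have $m$-norms at most $C_mnh_n$ and $C_m2^{j/2}nh_n$. With $B_j=\{|T|>2^{j-4}nh_n\}$, Markov's inequality gives
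$$\mathbf P(B_j)+\mathbf P^z(B_j^c)\le C_m2^{-jm}\quad\text{for every }m.$$

Let $M_j=\int_{I_j}\prod_{k<n}\big(p_{0,k}(z)[s_k]/P_k[s_k]\big)\,dz$. Then $EM_j\le2^{j+1}h_n$ and $E[M_j;B_j^c]\le C_m2^{-jm}h_n$ for every $m$. Apply Hölder's inequality to $(M_jH^{4a})^\beta$ separately on $B_j$ and $B_j^c$. By (14), for every $m$,
$$E\Big[(1+1/r)^{\mathbf 1\{\sigma\ge n\}}\int_{I_j}\Phi_{0,n}\,dz\Big]^\beta\le C_m2^{-jm}\big((1+1/r)h_n\big)^\beta. \tag{15}$$
Summing over $j$ gives $EK_{0,n}^\beta\le C((1+1/r)h_n)^\beta$.

*Step 3: Later dates.* Take $n=N$ and $\tau=\max(N,\sigma+1)$. We have $h_N\le C(R+\lambda)$. For $z\in I_j$ with $z>R$, and $N\le t\le\tau$,
$$\Phi_{0,t}\le\Phi_{0,N}\,(z/R)^{\mathbf 1\{\sigma\ge N\}},\qquad \frac zR\le C2^j(1+1/r),\qquad \frac{p_{0,\tau}(z)}{R_\tau}\le1+\frac{z-R}{R+\lambda}\le C2^j.$$
For $z<R$, we have $(1-p_{0,N}(z))/(1-R_N)\le2$.

A nonnegative supermartingale satisfies $E_0\sup M^\beta\le M_0^\beta/(1-\beta)$. Integrate Lemma 3 over each half of $I_j$, and apply this inequality from $\tau$ and from $N$, respectively. By (15),
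$$E\sup_{t\ge N}K_{0,t}^\beta\le C((1+1/r)h_N)^\beta.$$

*Step 4: The factors $F_k$.* Suppose $R<\eta$. If $\sigma<t$, then $\tilde K_{0,t}\le(R/\eta)K_{0,t}$. Otherwise $L_{0,t}(z)\le e^{-z\min(t,N)/4}$ and $L_{0,t}(R)\ge1/2$, so $K_{0,t}\le C/\min(t,N)$. Thus, for every $R\le1/2$ and $n\le N$,
$$E\tilde K_{0,n}^\beta\le C\Big(\sqrt{\frac{v_0}n}+\frac{1+\lambda/\max(v_0,\eta)}n\Big)^\beta.$$
The bound for $n=N$ also holds for $\sup_{t\ge N}\tilde K_{0,t}$. Multiply by $\hat\delta^\beta$, use $x^\beta\le C\lambda^{-3(1-\beta)}x$ for $x\ge\hat\delta/N$, and sum over $n$. The spare power $\lambda^{-(1-\beta)}$ absorbs $C\ell^2$. ∎

### C.2 Clusters of Births

Define
$$U_b=\sum_{j\ge1}\ \sum_{\substack{b=b_1<\dots<b_j\\ b_{i+1}-b_i<A}}\hat\delta^{\,j}\tilde K_{b_1,b_2}\cdots\tilde K_{b_{j-1},b_j}K^*_{b_j}.$$
Cut each sequence in (9) at its gaps of length at least $A$. A block of $A$ dates contains at most one starting point of the resulting clusters. Therefore
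$$\frac{\hat\delta^2X_nK_n^*}{\prod_{0\le k<n}F_k}\le\prod_{0\le i\le n/A}\Big(1+\sum_{iA\le b<(i+1)A}U_b\Big).$$
By stationarity, $n^{-1}\log K_n^*\to0$ in probability. The ergodic theorem gives
$$\gamma\le E\log F_0+A^{-1}E\log\Big(1+\sum_{0\le b<A}U_b\Big). \tag{16}$$

For $0<a'<\min(a,1)$, Lemma 2 and (12) give
$$E\log F_0\le C\lambda^{1+(4-\zeta)a'},\qquad E\frac{\lambda^3}{\max(v_0,\eta)}\le C(\lambda^2+\lambda^{4a'}).$$
Take $\iota<\zeta/4$. Since $\Xi_b\le3\lambda^\zeta$, subadditivity of $x^\beta$ and successive conditioning in Lemma 4 yield
$$E(U_0-\hat\delta K_0^*)^\beta\le\lambda^{-\iota}E\Xi_0\sum_{j\ge0}(3\lambda^{\zeta-\iota})^j\,3\lambda^{1+\zeta-\iota}\le\lambda^{1+\zeta/2}E\Xi_0.$$
Insert these bounds in (16), using $\log(1+x)\le x^\beta/\beta$. Letting $\zeta,\iota\downarrow0$ and $a'\uparrow\min(a,1)$ proves
$$\gamma\le\lambda^{\min(5/2,\,1+2\alpha)-o(1)}. \tag{17}$$
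The weight $\hat\delta$ in (9) has entered only through $\hat\delta\asymp\lambda^2$.

If $\alpha>3/4$, choose $a'$ and $\zeta$ with $(4-\zeta)a'>3/2$. For fixed $\varepsilon>0$ and sufficiently small $\iota$, we have $\lambda^{1-\iota}E[\Xi_0;v_0<\lambda^\varepsilon]=o(\lambda^{5/2})$. The same estimates then give
$$\gamma\le A^{-1}E\log(1+S)+o(\lambda^{5/2}),\qquad S=\hat\delta\sum_{0\le b<A}K_b^*\,\mathbf 1\{v_b\ge\lambda^\varepsilon\}, \tag{18}$$
with $ES^\beta\le1$.

## Appendix D: Surprises and the Threshold

Call $\sigma$ a *surprise* if $R_\sigma[s_\sigma]\le\lambda^{5/2}$. Its *window* is $(\sigma-J,\sigma]$, where $J=\lfloor\ell/(2\lambda)\rfloor$.

Suppose $s_\sigma=1$; the other case is symmetric. Throughout the window, $R_b\le\theta^{-J}R_\sigma\le\lambda^{3/2}$. All its earlier signals are therefore zeros, none is a surprise, and $R_b=\theta^{b-\sigma}R_\sigma$. In particular, distinct windows are disjoint.

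For $b$ in the window and any $t>\sigma$, Lemma 1 gives
$$K_{b,t}\ge\frac1{R_b}\int_{\lambda^{3/2}}^1z\Pi(z)\,dz\ge(1-o(1))\frac{\lambda^2}{R_b},$$
because $\Pi(\lambda x)\to e^{-x}$. In (9), retain only sequences that choose at most one date per window and no other interior dates. Summing within windows gives
$$X_n\ge c_0\prod_{\substack{J\le\sigma<n\\ \sigma\text{ a surprise}}}\Big(1+\frac{\alpha_\lambda\lambda^3}{R_\sigma[s_\sigma]}\Big), \tag{19}$$
where $\alpha_\lambda\to\alpha$ is deterministic. Hence
$$\gamma\ge2P_-\,E\big[\log(1+\alpha_\lambda\lambda^3/R_0);\,R_0\le\lambda^{5/2}\big].$$
For $a<1$, Lemma 2 and Fatou's lemma yield
$$\liminf\frac{\gamma}{\lambda^{1+2\alpha}}\ge\frac{2ac_\alpha}{\Gamma(1+a)}\int_0^\infty\log\Big(1+\frac\alpha x\Big)\,d(x^a)=2c_\alpha\alpha^a\Gamma(1-a). \tag{20}$$

Recall that $d\sim\alpha\lambda^2$. If $\alpha<1/2$, then (20) gives $\gamma/d\to\infty$. At $\alpha=1/2$, its right side equals $\sqrt{2/\pi}\,\Gamma(3/4)>1/2$, so again $\gamma>d$ for small $\lambda$.

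If $\alpha>1/2$, then (17) gives $\gamma=o(d)$. For $1/2<\alpha\le3/4$, the two bounds give $\gamma/d=\lambda^{2\alpha-1+o(1)}$. With Theorem 1, this proves all of Theorem 2 except (4).

## Appendix E: Derivation of Eq. (4)

### E.1 A Gaussian Approximation

Fix $\varepsilon\in(0,1/100)$, and call $b$ *interior* if $v_b\ge\lambda^\varepsilon/2$. Put
$$e_k=s_k-P_k,\qquad\xi_b=\sqrt{2\lambda/v_b}\sum_{0\le k<A}\theta^ke_{b+k}.$$

**Lemma 5.** *For interior $b$ there is an event $\mathcal G_b$, with $\mathbf P_b(\mathcal G_b^c)\le e^{-\ell^2/3}$, such that the following hold uniformly.*

1. *On $\mathcal G_b$, $\log\Phi_{b,t}(R_b+x\sqrt{2\lambda v_b})=x\xi_b-x^2/2+o(1)$ for $|x|\le\ell$ and $t\ge b+A$.*
2. *$E_b[e^{x\xi_b};\mathcal G_b]=e^{x^2/2+o(1)}$ for $|x|\le3\sqrt\ell$.*
3. *On $\mathcal G_b$, $|\xi_{b+j}-\xi_b|\le1$ for $0\le j\le\lambda^{2\varepsilon-1}$.*

*Proof.* Take $b=0$. Let $\tau$ be the first $k\ge0$ with $|R_k-R_0|>\lambda^{2/5}$. Define $\mathcal G_0$ by
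$$\Big|\sum_{k=i}^{j-1}e_k\Big|\le\ell\sqrt{j-i}\quad(0\le i<j\le2A),\qquad\Big|\sum_{k<\min(A,\tau)}\theta^ke_k\Big(\frac1{v_k}-\frac1{v_0}\Big)\Big|\le\lambda^{-1/4}.$$
Before $\tau$, $|1/v_k-1/v_0|\le\lambda^{1/3}$. The Azuma–Hoeffding inequality gives the probability bound. On $\mathcal G_0$, (12) gives $|R_k-R_0|\le C\ell^2\sqrt\lambda$ for $k\le2A$, so $\tau>2A$.

For Part 1, write
$$\log\Phi_{0,A}=\sum_{k<A}\log\Big(1+x\sqrt{2\lambda v_0}\,\theta^k\frac{s_k-R_k}{v_k}\Big).$$
The linear terms sum to $x\xi_0+o(1)$ by (12) and the definition of $\mathcal G_0$. Since $(s-R)^2=v+(1-2R)(s-R)$,
$$\frac{(s_k-R_k)^2}{v_k^2}=\frac1{v_0}+\frac{(1-2R_0)e_k}{v_0^2}+O(\lambda^{1/3}).$$
Summation by parts gives $|\sum_{k<A}\theta^{2k}e_k|\le\ell\sqrt A$, so the quadratic terms sum to $-x^2/2+o(1)$. The remainder is $O(\ell^3\lambda^{1/2-3\varepsilon})$. At date $A$ the two beliefs differ by at most $e^{-\ell^2}$. The derivative bound in Lemma 1 therefore extends the expansion to every $t\ge A$.

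For Part 2, let $\xi'$ be $\xi_0$ with the sum stopped at $\tau$. For $|x|\le\ell$, the conditional log moment generating functions of the increments of $x\xi'$ sum to a number $\Psi\in[0,x^2/2+o(1)]$. On $\mathcal G_0$, $\Psi=x^2/2+o(1)$. Since $E_0e^{x\xi'-\Psi}=1$, we have $E_0e^{x\xi'}\le e^{x^2/2+o(1)}$. Apply this bound at $2x$. Cauchy–Schwarz gives $E_0[e^{x\xi'-\Psi};\mathcal G_0^c]=o(1)$ for $|x|\le3\sqrt\ell$, which proves Part 2.

For Part 3, summation by parts shows that a shift by $j$ changes $\sum_{k<A}\theta^ke_k$ by at most
$$2\ell\sqrt j+\lambda j\ell\sqrt A\le C\ell^2\lambda^{\varepsilon-1/2}.$$
The prefactor in $\xi$ is $O(\lambda^{(1-\varepsilon)/2})$ and changes by a relative amount $O(\lambda^{1/3})$. The total change is $o(1)$. ∎

### E.2 The Upper Bound

Put $y=\sqrt{(3+6\varepsilon)\ell}$. Take a grid in $[0,A]$, including $A$, with mesh at most $\lambda^{2\varepsilon-1}$ and $O(\ell^2\lambda^{-2\varepsilon})$ points. Let $B$ be the event that some interior $b\in[0,A]$ fails $\mathcal G_b$, or that some interior grid point has $|\xi_b|>y-1$.

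Part 2 of Lemma 5 and Chernoff's bound give $\mathbf P(B)\le\lambda^{3/2+\varepsilon-o(1)}$. For $S$ in (18), Jensen's inequality gives
$$E[\log(1+S);B]\le\beta^{-1}\mathbf P(B)\log(1+1/\mathbf P(B))=o(\lambda^{3/2}).$$

Outside $B$, every $b$ contributing to $S$ has $|\xi_b|\le y$, by Part 3. Part 1 and log-concavity give $\Phi_{b,t}\le e^{-\ell^2/4}$ where $|x|\ge\ell$. Since $\varepsilon y\to\infty$,
$$K_b^*\le(1+o(1))\sqrt{2\lambda v_b}\int_{|x|\le(1+\varepsilon)y}e^{x\xi_b-x^2/2}\,dx.$$
Take expectations using Part 2. Then (18) gives
$$\gamma\le(1+o(1))\,2\delta(1+\varepsilon)\sqrt{2(3+6\varepsilon)\lambda\ell}\;E\sqrt{v_0}.$$

### E.3 The Lower Bound

Now put $y=\sqrt{3(1-\varepsilon)\ell}$ and $T=\lceil\ell\rceil A$. Define
$$S'=\hat\delta\sum_{1\le b\le T-A}\mathbf 1\{b\text{ interior},\,\mathcal G_b\}\sqrt{2\lambda v_b}\int_{|x|\le y}e^{x\xi_b-x^2/2}\,dx.$$
In (9), choose at most one date in each block of length $T$, at a position between $1$ and $T-A$. Part 1 of Lemma 5 and the ergodic theorem give
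$$\gamma\ge(1-o(1))\,T^{-1}E\log(1+S').$$

Part 2 gives $ES'\sim2\delta Ty\sqrt{2\lambda}\,E\sqrt{v_0}$. With Minkowski's inequality, it also gives
$$\|S'\|_{1+\varepsilon}\le C\delta Ty\sqrt\lambda\,e^{\varepsilon y^2/2}.$$
Hence $E(S')^{1+\varepsilon}\le\lambda^{\frac32(1+\varepsilon^3)-o(1)}=o(ES')$. Since $\log(1+x)\ge x-x^{1+\varepsilon}$,
$$\gamma\ge(1-o(1))\,2\delta\sqrt{6(1-\varepsilon)\lambda\ell}\;E\sqrt{v_0}.$$

Let $\varepsilon\downarrow0$ in both bounds. By Lemma 2, $2E\sqrt{v_0}\to\Gamma(\alpha+\frac12)^2/(\alpha\Gamma(\alpha)^2)$. This proves (4) and completes Theorem 2. ∎

## Appendix F: Proof of Theorem 3

For $\alpha>1/2$, we already have $1<\bar\mu\le\mu\to1$. Assume $\alpha<1/2$.

### F.1 The Upper Bound

Keep the price rule, but draw the signals from the stationary law $\mathbf P'$ with parameter $\alpha'=2-\alpha$. Let $P'_t$ be its conditional probabilities. The argument for (17) applies under $\mathbf P'$ and gives $\gamma'=\lim n^{-1}\log X_n=o(\lambda^2)$. Define
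$$\mathcal H=E'\log\big(P'_0[s_0]/P_0[s_0]\big).$$

Fix $\varepsilon>0$. By the ergodic theorem, (6) and (8), with $\mathbf P'$-probability tending to one the first $n$ signals form a word $u$ with
$$V(u)\ge e^{n(d-\gamma'-\varepsilon)},\qquad\mathbf P(u)\ge e^{-n(\mathcal H+\varepsilon)}\mathbf P'(u).$$
Summing over these words in $U(y)$ gives $\bar\mu\le(d+\mathcal H)/(d-\gamma')$.

We have $E'|R_0-R_{-k}|\le\lambda\sqrt k+C\lambda^2k$. Summing (11) for both parameters therefore shows that
$$\lambda^{-1}(P'_0-P_0)-(\alpha'-\alpha)(\tfrac12-R_0)\to0$$
in $\mathbf P'$-probability. The conditional relative entropy is at most
$$\frac{(P'_0-P_0)^2}{P_0(1-P_0)}\le\frac{C\lambda^2}{\max(v_0,\lambda)}.$$
Because $\alpha'>1$, Lemma 2 makes this bound uniformly integrable after division by $\lambda^2$. With $\mathsf B'\sim\mathrm{Beta}(\alpha',\alpha')$, it follows that
$$\frac{\mathcal H}{\lambda^2}\to(\alpha'-\alpha)^2\,E\frac{(\frac12-\mathsf B')^2}{2\mathsf B'(1-\mathsf B')}=\frac{(\alpha'-\alpha)^2}{4(\alpha'-1)}=1-\alpha.$$
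Thus $\limsup\bar\mu\le1/\alpha$.

### F.2 The Lower Bound

Put
$$D_n=(1+\alpha/4)^{-\#\{0\le k<n:\ Y_k[s_k]\le\lambda^3\}}.$$
Let $C_\lambda$ denote constants that may depend on $\lambda$ but not on $n$. By (10) and (19), $X_n^{-1}\le C_\lambda D_n$. On $\{s_{-2}\ne s_{-1}\}$, Lemma 1 gives $K_{0,n}\le C_\lambda$, so $W^*_{0,n}\le C_\lambda\rho^{-n}D_n$.

By (6) and (8), restricting to this event changes each moment by a bounded factor. Hence, for $m\ge1$,
$$E(W^*_{0,n})^m\le C_\lambda\rho^{-mn}ED_n.$$
Consequently $\bar\mu\ge1+\Lambda/d$ whenever the sums $S_n=\sum_{0\le k<n}e^{\Lambda k}ED_k$ are bounded.

Choose $\alpha<\kappa'<\kappa<1-\alpha$ and set $\Lambda=\kappa'\lambda^2$. Put $u_k=Y_k(1-Y_k)+\lambda$ and $f_k=u_k^\kappa$. Taylor's formula and (13) give
$$E_kf_{k+1}-f_k=-\kappa\lambda^2u_k^{\kappa-1}\Big(u_k+\frac{1-\alpha-\kappa}2(1-2Y_k)^2\Big)+O(\lambda^3u_k^{\kappa-2}).$$
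For a sufficiently large constant $M$ and some $c>0$, this implies
$$e^\Lambda E_kf_{k+1}-f_k\le-c\lambda^2+C\lambda^{1+\kappa}\mathbf 1\{u_k\le M\lambda\}.$$
Multiply by $e^{\Lambda k}D_k$ and sum. Since $D_k$ is nonincreasing,
$$c\lambda^2S_n\le1+C\lambda^{1+\kappa}\sum_{k<n}e^{\Lambda k}E[D_k;u_k\le M\lambda]. \tag{21}$$

If $u_k\le M\lambda$, assume by symmetry that $Y_k\le2M\lambda$. A run of $j=\lceil\lambda^{-1}\log(2M/\lambda^2)\rceil$ zeros brings $Y$ below $\lambda^3$. Its probability is at least
$$\prod_{i<j}(1-a\lambda-2M\lambda\theta^i)\ge c\lambda^\alpha.$$
A one then occurs within $N$ periods with probability bounded below. Since $j+N\le A$,
$$E[D_k;u_k\le M\lambda]\le C\lambda^{-\alpha}E[D_k-D_{k+A}].$$
Also $\sum_{k<n}e^{\Lambda k}E[D_k-D_{k+A}]\le\Lambda AS_n+S_A$. Substitution in (21) gives
$$\big(c\lambda^2-C\lambda^{2+\kappa-\alpha}\ell^2\big)S_n\le1+CS_A.$$
The coefficient on the left is positive for small $\lambda$, because $\kappa>\alpha$. Hence $S_n$ is bounded, and $\liminf\bar\mu\ge1+\kappa'/\alpha$. Letting $\kappa'\uparrow1-\alpha$ completes the proof. ∎
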